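# Funnel control of minimum phase systems with infinite relative degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider output tracking with prescribed transient behaviour for unknown systems which need not have a relative degree. The model case is a reaction-diffusion equation that is actuated at one end and measured at the other. We treat multivariable linear systems, of finite or infinite dimension, whose poles and zeros lie asymptotically in a sector of the left half-plane. We prove that funnel control with bounded input is possible if, and only if, the system is minimum phase, and that one controller serves all such systems. It uses only the output and the reference, switches finitely often, and is finite-dimensional between switches. The result covers the nonlinear system class of the funnel pre-compensator, for all relative degrees and all invertible high-gain matrices at once. If the sector is replaced by the half-plane, then no universal controller exists, even in the absence of dead time.

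**Keywords:** funnel control · output feedback · infinite relative degree · parabolic systems · minimum phase

## Nomenclature

- $\mathbb R_{\ge0}:=[0,\infty)$, $\ \overline{\mathbb C}_+:=\{s\in\mathbb C:\operatorname{Re}s\ge0\}$, and $\langle s\rangle:=1+|s|$.
- $\mathbf e_1,\dots,\mathbf e_m$ are the unit vectors of $\mathbb R^m$, and $1_I$ is the indicator function of $I$.
- $\mathcal L^p$ and $\mathcal W^{1,\infty}$ are the usual Lebesgue and Sobolev spaces.
- $\check F$ is the kernel (impulse response) of a transfer function $F$, extended by zero to $t<0$. We put $\|F\|_1:=\int\|\check F(t)\|\,dt$, and $Fw:=\check F*w$ for a signal $w$.
- $c,C$ are positive constants which may change from line to line. Likewise, $E(x)$ stands for any bound of the form $\exp(Cx^{-C})$, $x\in(0,1]$.

## 1 Introduction

Funnel control, introduced in [12], keeps the tracking error of an unknown system within a prescribed time-varying bound; see the survey [3]. The standard setting is a minimum phase system with known relative degree $r$, a condition on the high-gain matrix, and $r-1$ measured output derivatives [2]. A long line of work asks which of these assumptions are really needed.

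The derivatives can be dispensed with. This was achieved by backstepping in [13], and by Lanza [17] with the funnel pre-compensator of Berger and Reis [5]. The result of [17] requires the relative degree and a good estimate of a symmetric definite high-gain matrix. Schaa and Berger [27] need only the relative degree and a high-gain matrix with positive definite symmetric part. For finite-dimensional linear systems with one input and one output, the switching controller of Miller and Davison [22] does not need to know the relative degree. For partial differential equations, funnel control is available when there is a finite relative degree [4, 14] or a collocation or passivity structure [8, 9, 25, 26].

None of these results covers a rod of unknown length $\ell$ which is heated at one end and measured at the other, insulated, end. Its transfer function
$$G_\ell(s)=1/\cosh(\ell\sqrt s)$$
decays faster than every power of $s$. The input appears in no derivative of the output, the phase lag is unbounded, and high-gain feedback destabilizes. If the model is known, it can be inverted on Gevrey functions [18]. Adaptive designs such as [7, 15] presuppose the form of the equation and give asymptotic statements. The dense search in [19] stabilizes large classes of infinite-dimensional systems, but without a prescribed transient bound. To our knowledge, no funnel controller is known for systems of infinite relative degree.

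We show that neither the knowledge nor the existence of a relative degree is needed. Within a class of *sectorial* systems, the minimum phase property alone is necessary and sufficient for funnel control, and a single controller achieves it (Theorem 3.2). The class contains all stabilizable, detectable and invertible finite-dimensional square systems, as well as non-collocated parabolic equations. The sector cannot be replaced by the half-plane (Theorem 3.3).

The new difficulty is that there is no countable list of high-frequency models to try: for $\ell<\ell'$ the quotient $G_\ell/G_{\ell'}$ is unbounded, however close the two lengths are. The system must therefore be identified in a *multiplicative* sense. This has to be done under disturbances, after arbitrarily large earlier inputs, and before the error reaches the funnel boundary. We show that $m$ short pulses suffice.

Several ingredients of the design are known. Switching at error thresholds goes back to [22], short probing phases followed by control phases to [21], and selection from a bank of models to supervisory control [23]. The feedback law is a disturbance observer; see [28], and [16] for a combination with the funnel pre-compensator at finite relative degree.

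Section 2 provides the filters which replace differentiation. Section 3 contains the system class, the controller and the two theorems, whose proofs are given in the Appendix. Section 4 treats state space systems and nonlinear systems, and Section 5 gives examples.

## 2 Sectorial filters

For integers $\nu\ge2$ let
$$S_\nu:=\Big\{s\ne-\tfrac1\nu:\ \big|\arg(s+\tfrac1\nu)\big|<\tfrac\pi2+\tfrac1\nu\Big\}.$$
These sets decrease to $\overline{\mathbb C}_+$. Let $\mathcal A$ be the set of matrix functions $F$ such that, on some $S_\nu$, $F$ is holomorphic, $F(\bar s)=\overline{F(s)}$, and $\langle s\rangle F(s)$ is bounded.

Suppose that $F$ is holomorphic on $S_\nu$ and $\langle s\rangle F(s)$ is bounded on $\overline{S_{2\nu}}$. Then $F$ is the Laplace transform of $\check F(t)=\frac1{2\pi i}\int_{\partial S_{2\nu}}e^{st}F(s)\,ds$, $t>0$; cf. [1, Sec. 2.6]. Since $\operatorname{Re}s\le-c\langle s\rangle$ on the contour,
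$$\|\check F(t)\|\le\int_{\partial S_{2\nu}}e^{-c\langle s\rangle t}\|F(s)\|\,|ds|,\qquad \|F\|_1\le C\int_{\partial S_{2\nu}}\frac{\|F(s)\|}{\langle s\rangle}\,|ds|.\tag{2.1}$$

**Definition 2.1.** The set $\mathcal G_\nu$ consists of all holomorphic $G:S_\nu\to\mathbb C^{m\times m}$ with
$$G(\bar s)=\overline{G(s)},\qquad \det G(s)\neq0,\qquad\|G(s)\|\le\nu/\langle s\rangle\qquad(s\in S_\nu)$$
and $|\det G(1)|\ge1/\nu$. With $\nu$ we associate
$$\theta:=\frac{\pi\nu}{\pi\nu+2}<\gamma:=\frac{2\nu}{2\nu+1},\qquad Q_a(s):=\exp\big(-a(s+1)^\gamma\big),\quad a\in(0,1].$$

Clearly $Q_aQ_b=Q_{a+b}$. As $\gamma(\frac\pi2+\frac1{2\nu})<\frac\pi2$, we have
$$|Q_a(s)|\le e^{-ca\langle s\rangle^\gamma},\qquad|1-Q_a(s)|\le a\langle s\rangle^\gamma\qquad\text{on }\overline{S_{2\nu}}.\tag{2.2}$$
The function $\exp(-as^\gamma)$ is the Laplace transform of a probability density [6, Sec. XIII.6]. Hence
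$$\check Q_a\ge0,\qquad\|Q_a\|_1=e^{-a},\qquad\int t\,\check Q_a(t)\,dt=-Q_a'(0)\le a.\tag{2.3}$$

**Lemma 2.2.** *Let $G,M\in\mathcal G_\nu$ and $a,b,\tau\in(0,1]$. Put $W:=Q_b(1-Q_a)$ and $H:=W(M^{-1}G-I)$. With constants depending only on $\nu$ and $m$:*

*(i) $\|G(s)^{-1}\|\le\exp(C\langle s\rangle^\theta)$ on $\overline{S_{2\nu}}$.*

*(ii) $\|G\|_1+\|\check G\|_\infty\le C$ and $\|(1-Q_a)G\|_1\le Ca$. For bounded $w$,*
$$\|(Gw)(t)-(Gw)(t')\|\le C\|w\|_\infty|t-t'|^{1/2}.$$

*(iii) $\|Q_aG^{-1}\|_1\le E(a)$, and $\check H$ is Lipschitz on $\mathbb R$ with constant $E(b)$.*

*(iv) For $t\ge\tau$ we have $\check Q_b(t)\le E(\tau)$, and the kernels of $W$, $WM^{-1}$ and $H$ are bounded in norm by $aE(\tau)e^{-ct}$.*

*Proof.* (i) The function $\psi:=\log(\nu^m/|\det G|)$ is harmonic and nonnegative on $S_\nu$, and $\psi(1)\le C$. The map $\zeta=(s+1/\nu)^\theta$ sends $S_\nu$ onto the right half-plane, and $\overline{S_{2\nu}}$ into a set where $|\zeta|\ge c$ and $\operatorname{Re}\zeta\ge c|\zeta|$. There Harnack's inequality gives $\psi\le C(1+|\zeta|)^2/\operatorname{Re}\zeta\le C\langle s\rangle^\theta$. Now apply Cramer's rule.

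(ii) The two $\mathcal L^1$ bounds follow from (2.1) and (2.2), as does the bound on $\check G(t)$ for $t\ge1$. For $t<1$ shift the contour by $1/t$ to the right. On the new contour $\|G\|\le Ct$, whence $\|\check G(t)\|\le Ct\int_{\partial S_{2\nu}}e^{-c\langle s\rangle t}|ds|\le C$. Finally, $|e^{s\delta}-1|\le2|s\delta|^{1/2}$ on $\partial S_{2\nu}$. The contour formula and the boundedness of $\check G$ therefore give $\int_{\mathbb R}\|\check G(t+\delta)-\check G(t)\|\,dt\le C\sqrt\delta$.

(iii) For fixed $\kappa\in(\theta,1]$ we have
$$\int_0^\infty\exp(C\rho^\theta-cx\rho^\kappa)\,d\rho\le E(x).\tag{2.4}$$
With $\kappa=\gamma$, the first claim follows from (i), (2.1) and (2.2). In the same way $\int|\omega|\,\|H(i\omega)\|\,d\omega\le E(b)$, and Fourier inversion gives the second claim.

(iv) On the contour, $|Q_b|\le1$, $|W|\le a\langle s\rangle$ and $e^{-c\langle s\rangle t}\le e^{-ct/2}e^{-c\langle s\rangle\tau/2}$. Use (i), (2.1), and (2.4) with $\kappa=1$. ∎

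The bounds in (iv) do not depend on $b$. Thus the approximate inverse $WM^{-1}$ may have a very large norm, but it has almost no memory beyond time $\tau$.

## 3 Main result: one controller for all sectorial minimum phase systems

### 3.1 System class

We consider systems
$$y=y_0+Ly+N(u+d)\qquad\text{on }\mathbb R_{\ge0},\tag{3.1}$$
where $L,N\in\mathcal A$ are of size $m\times m$ and signals are extended by zero to negative times. Here $u$ is the input, $y$ the output, and $d\in\mathcal L^\infty$ a disturbance. The *initial response* $y_0$ is continuous on $\mathbb R_{\ge0}$ and is the kernel of a column $Y_0\in\mathcal A$. The transfer function $(I-L)^{-1}N$ may be unstable.

**Definition 3.1.** We call (3.1) *sectorial*, and write $(L,N)\in\mathcal S^m$, if

- **(S.1)** $\operatorname{rk}[I-L(s),\,N(s)]=m$ for all $s\in\overline{\mathbb C}_+$;
- **(S.2)** $\det N$ has only finitely many zeros in some $S_\nu$.

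We call it *minimum phase* if $\det N(s)\ne0$ for all $s\in\overline{\mathbb C}_+$.

Condition (S.1) expresses stabilizability. No rate of decay of $N$ at infinity is assumed beyond $N\in\mathcal A$.

Let $y_{\rm ref}\in\mathcal W^{1,\infty}(\mathbb R_{\ge0}\to\mathbb R^m)$, and let $\varphi:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ be continuous and bounded, with
$$\varphi(0)\|y(0)-y_{\rm ref}(0)\|<1.\tag{3.2}$$
The objective is to achieve $\varphi(t)\|y(t)-y_{\rm ref}(t)\|<1$ for all $t\geq0$ with a bounded input. If $\varphi(0)=0$, then (3.2) is no restriction.

### 3.2 The controller's design parameters

The following choices use nothing about the system except $m$ and the measurement $y(0)$.

**(D.1) Tolerance.** Put $e_0:=y(0)-y_{\rm ref}(0)$. Choose $\varepsilon,t_0,\lambda>0$ such that $\varphi\|e_0\|\le1-2\varepsilon$ on $[0,t_0]$ and $\lambda\|\varphi\|_\infty\le\varepsilon$. Define
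$$y_*(t):=y_{\rm ref}(t)+\max\{1-t/t_0,0\}\,e_0,\qquad e:=y-y_*.$$
Then $e(0)=0$, and $\|e(t)\|\le\lambda$ implies $\varphi(t)\|y(t)-y_{\rm ref}(t)\|\le1-\varepsilon$.

**(D.2) Time scales.** Let $(\nu_n)_{n\ge1}$ be a sequence of integers $\ge2$ which takes each such value infinitely often. With $\iota(x):=\exp(-\exp(1/x))$ and $h_0:=1$, put
$$\tau_n:=\iota(h_{n-1}),\qquad a_n:=\iota(\tau_n),\qquad b_n:=\iota(a_n),\qquad h_n:=\iota(b_n).$$
For fixed $n$ we drop the index, form the filters $Q$ with $\nu=\nu_n$, and set $W:=Q_b(1-Q_a)$.

**(D.3) Models.** Choose a finite ordered set $\mathcal M_n\subset\mathcal G_{\nu_n}$ such that
$$\forall\,G\in\mathcal G_{\nu_n}\ \exists\,M\in\mathcal M_n:\quad\|W(M^{-1}-G^{-1})\|_1\le1.$$
Such a set exists. Indeed, $\mathcal G_\nu$ is compact for locally uniform convergence by the theorems of Montel and Hurwitz. The map $G\mapsto WG^{-1}$ is continuous for $\|\cdot\|_1$ by (2.1), (2.2), Lemma 2.2(i) and dominated convergence.

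**(D.4) Filters.** Choose stable, strictly proper, real rational matrices $R_0$ and $R_1^M,R_2^M$, $M\in\mathcal M_n$, with
$$\|R_0-Q_bI\|_1\le h,\qquad\|R_1^M-WM^{-1}\|_1\le h,\qquad\|R_2^M-Q_{a+b}M^{-1}\|_1\le h.$$
This is possible because the functions $t^ke^{-t}$ span a dense subspace of $\mathcal L^1(\mathbb R_{\ge0})$.

### 3.3 The controller applied to minimum phase systems

The controller works in stages $n=1,2,\dots$, which begin at times $0=t_1<t_2<\cdots$. To describe stage $n$ we shift time so that it begins at $0$. We put $\Theta:=(2m+1)\tau$ and $y^+:=1_{[0,\infty)}y$.

**(C.1) Probing.** On $[0,\Theta)$ apply
$$u=v:=\frac{\sqrt\tau}{h}\sum_{l=1}^m1_{[\sigma_l,\sigma_l+h)}\,\mathbf e_l,\qquad\sigma_l:=(2l-1)\tau .$$

**(C.2) Selection.** At time $\Theta$ select the first $M\in\mathcal M_n$ which minimizes
$$J(M):=\max_{t\in[\tau,\Theta]}\big\|(R_1^My^+)(t)-(Wv)(t)\big\|.$$

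**(C.3) Feedback.** With $u_c:=1_{[\Theta,\infty)}u$ and $\tilde e:=1_{[\Theta,\infty)}(e-e(\Theta))$, apply for $t\ge\Theta$
$$u=R_0u_c-R_1^My^+-R_2^M\tilde e.$$

**(C.4) Switching.** The stage ends, and the next one begins, at the first time $t$ at which
$$\|e(t)-e(0)\|\ge2^{-n}\lambda\qquad\text{or}\qquad\|u(t)\|\ge1/h.$$

The signal $Wv$ is fixed in advance, and nothing is differentiated. Up to the approximations in (D.4), the law (C.3) reads $u=Q_b\big(u_c-M^{-1}(y^+-Q_a(y^+-\tilde e))\big)$. This is a disturbance observer which tries to freeze the error at the value $e(\Theta)$.

**Theorem 3.2.** *For $(L,N)\in\mathcal S^m$ the following statements are equivalent.*

*(a) The system is minimum phase.*

*(b) For all $y_0,d,y_{\rm ref},\varphi$ as in Section 3.1, the closed loop (3.1), (C.1)–(C.4) has a unique solution, and*

- *i) the solution is global and only finitely many stages occur;*
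- *ii) $u$, $y$ and the states of minimal realizations of the filters are bounded;*
- *iii) $\varphi(t)\|y(t)-y_{\rm ref}(t)\|\le1-\varepsilon$ for all $t\ge0$.*

*(c) For $y_0=0$, $d=0$ and all $y_{\rm ref},\varphi$ as in Section 3.1, some bounded input achieves the objective.*

Statement (c) allows full knowledge of the system and of the future reference. So if all funnel problems for a sectorial system can be solved at all, then they can be solved without a model.

We outline the proof of (a)⇒(b). By (C.4) the error cannot leave the funnel, so it suffices to show that some stage never ends. We first absorb the unstable poles and the initial response into the disturbance. This gives $y=G(u+\tilde d)$ with $G\in\mathcal G_\nu$ and $\tilde d$ bounded.

In a late stage with $\nu_n=\nu$, each pulse has mass $\sqrt\tau$, which is too small to move the output appreciably. It is nevertheless much larger than the mass $O(\tau)$ of the disturbance during probing. This yields the key estimate
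$$\|W(M^{-1}G-I)\|_1\le C\sqrt\tau$$
for the selected model. At low frequencies $M$ may be wrong. Since $y$ is bounded, this mismatch acts as an input disturbance whose bound does not depend on $b$, and the feedback rejects it.

The proof applies verbatim to $y=G(u+d)$ with $G\in\mathcal G_\nu$ and a bounded disturbance $d$ acting on the whole time axis. For such systems we now show that the sector is essential.

By a *causal controller* we mean any map which assigns to each continuous $y:\mathbb R_{\ge0}\to\mathbb R$ a time $t^+(y)\in(0,\infty]$ and a locally bounded input $u_y$ on $[0,t^+(y))$, subject to the following condition. If $y=\bar y$ on $[0,t]$ and $t<t^+(y)$, then $t<t^+(\bar y)$ and $u_y=u_{\bar y}$ on $[0,t]$. No continuity is required, so the controller may use derivatives of every order.

**Theorem 3.3.** *Let $m=1$, $\varphi\equiv1$ and $y_{\rm ref}(t)=\min\{t,1\}$. For every causal controller there are a bounded periodic $d:\mathbb R\to\mathbb R$ and a kernel $g\in\mathcal L^1(\mathbb R)\cap\mathcal C^\infty(\mathbb R)$ such that:*

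- *i) there is no dead time, that is, $\min\operatorname{supp}g=0$;*
- *ii) the Laplace transform $G$ of $g$ is holomorphic and zero-free in a neighbourhood of $\overline{\mathbb C}_+$, and $|G(s)|\le|s+1|^{-1}$ on $\overline{\mathbb C}_+$;*
- *iii) the closed loop with $y=g*(u+d)$ has a solution which cannot be extended to a global solution in the funnel.*

**Remark 3.4.** If $N$ is merely bounded on a sector, as for systems with feedthrough or with relative degree below one, append the filter $1/(s+1)$ to the controller. Then $N/(s+1)\in\mathcal A$, and Theorem 3.2 applies for disturbances $d\in\mathcal W^{1,\infty}$ with $d(0)=0$.

**Remark 3.5.** Theorem 3.2 is a statement about feasibility. The scales in (D.2) are chosen to keep the proof short, the model sets come from a compactness argument, and the resulting input bounds are far too large for applications. As in [17, 27], the output is measured exactly and the disturbance enters with the input.

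## 4 Output feedback control

We apply Theorem 3.2 to
$$\dot x=\mathsf Ax+\mathsf B(u+d),\qquad y=\mathsf Cx,\qquad x(0)=x^0,\tag{4.1}$$
where $\mathsf A$ generates an analytic $C_0$-semigroup on a real Banach space $X$, and $\mathsf B:\mathbb R^m\to X$, $\mathsf C:X\to\mathbb R^m$ are bounded. A number $s\in\mathbb C$ is a *zero* if $(s-\mathsf A)x=\mathsf Bu$, $\mathsf Cx=0$ has a complex solution $(x,u)\ne0$.

**Corollary 4.1.** *Let (4.1) be exponentially stabilizable and detectable, with finitely many zeros in some $S_\nu$. Then statements (b) and (c) of Theorem 3.2 hold if, and only if, there is no zero in $\overline{\mathbb C}_+$. In that case the closed-loop state is bounded for every $x^0\in X$.*

*Proof.* Choose a bounded $\mathsf F$ such that $\mathsf A+\mathsf{FC}$ is exponentially stable. This operator generates an analytic semigroup, so its resolvent $R(s)$ is $O(1/\langle s\rangle)$ on some $S_\nu$. From
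$$\dot x=(\mathsf A+\mathsf{FC})x-\mathsf Fy+\mathsf B(u+d)$$
we obtain (3.1) with $L=-\mathsf CR\mathsf F$, $N=\mathsf CR\mathsf B$ and $Y_0=\mathsf CRx^0$. The same equation shows that $x$ is bounded whenever $u$ and $y$ are. In $S_\nu$ the zeros of (4.1) are those of $\det N$, which gives (S.2).

Suppose that $\zeta^*[I-L(s),N(s)]=0$ with $s\in\overline{\mathbb C}_+$. Then $\eta:=\zeta^*\mathsf CR(s)$ satisfies $\eta\mathsf B=0$ and $\eta\mathsf F=-\zeta^*$, hence $\eta(s-\mathsf A)=0$. Stabilizability gives $\eta=0$, so $\zeta=0$ and (S.1) holds. ∎

In finite dimensions, a system without zeros in $\overline{\mathbb C}_+$ has only finitely many zeros. Hence every finite-dimensional square minimum phase system is covered, whether or not it has a vector relative degree.

Next we consider the nonlinear systems of [17, 27],
$$y^{(r)}(t)=\sum_{i=1}^rA_iy^{(i-1)}(t)+f\big(\delta(t),T(y,\dots,y^{(r-1)})(t)\big)+\Gamma u(t),\tag{4.2}$$
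with an initial trajectory of class $\mathcal C^{r-1}$. Here $A_i\in\mathbb R^{m\times m}$, $f$ is continuous and $\delta$ is bounded. As in [17], the operator $T$ is causal and locally Lipschitz, and its values admit a bound which depends only on a bound for its first argument $y$.

**Corollary 4.2.** *For every $r\ge1$ and every invertible $\Gamma$, and under (3.2), the closed loop (4.2), (C.1)–(C.4) has a solution. Every maximal solution has properties i)–iii) of Theorem 3.2, and $y,\dots,y^{(r-1)}$ are bounded.*

*Proof.* Between consecutive selection and switching times the closed loop is a functional differential equation. It has solutions, and they can be continued as long as they stay bounded [11, Thm. B.1].

Take a maximal solution on $[0,\omega)$. By (C.4), $\|e\|\le\lambda$, so $d:=\Gamma^{-1}f(\delta,T(y,\dots,y^{(r-1)}))$ is bounded. Extend $d$ by zero. The solution is then a restriction of the closed-loop solution for a linear system (4.1) with state $(y,\dots,y^{(r-1)})$. That system is controllable, observable and without zeros. By Corollary 4.1 the solution is bounded and switches finitely often. Hence $\omega=\infty$, and the assertions follow. ∎

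## 5 Examples

**Example 5.1 (non-collocated reaction-diffusion equation).** Consider, on $0<\xi<\ell$,
$$\partial_tx=\partial_\xi^2x+q(\xi)x,\quad\ \partial_\xi x(t,0)=0,\quad\ x(t,\ell)=k\,(u(t)+d(t)),\quad\ y(t)=x(t,\xi_0).$$
The length $\ell$, the continuous function $q$, the gain $k\ne0$ and the sensor position $\xi_0\in[0,\ell)$ are unknown. The initial profile is continuous and vanishes at $\ell$.

Let $\phi(\cdot,s)$ solve $\phi''=(s-q)\phi$ with $\phi(0)=1$, $\phi'(0)=0$. The zeros of $\phi(\xi,\cdot)$ are real, simple and bounded above, and
$$\phi(\xi,s)=\cosh(\xi\sqrt s)+O\big(|s|^{-1/2}e^{\xi\operatorname{Re}\sqrt s}\big);$$
cf. [24, Ch. 1–2]. The transfer function $k\phi(\xi_0,s)/\phi(\ell,s)$ therefore decays like $e^{-(\ell-\xi_0)\sqrt s}$ in $S_2$.

Let $p_1,\dots,p_j$ be the nonnegative zeros of $\phi(\ell,\cdot)$, and put
$$1-L(s):=\prod_{i=1}^j\frac{s-p_i}{s+1},\qquad N(s):=(1-L(s))\,\frac{k\,\phi(\xi_0,s)}{\phi(\ell,s)}.$$
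Then $L,N\in\mathcal A$. The differential operator is sectorial in the supremum norm [20, Sec. 3.1], so also $Y_0\in\mathcal A$. Theorem 3.2(b) thus holds whenever $\phi(\xi_0,\cdot)$ has no zero in $[0,\infty)$.

For $\xi_0=0$ this is always the case, since $\phi(0,s)=1$. So one controller achieves prescribed performance at the far end of every such rod, regardless of the number of unstable modes.

**Example 5.2 (unknown diffusive actuators).** If $(L,N)\in\mathcal S^m$ is minimum phase and $G\in\mathcal G_\nu$, then $(L,NG)\in\mathcal S^m$ is minimum phase as well. For instance, take $G(s)=\operatorname{diag}\big(1/\cosh(\ell_j\sqrt s)\big)$. Then an unknown, possibly unstable, multivariable minimum phase system may be driven through diffusive channels of unknown and different lengths, with no change to the controller.

## 6 Conclusion

For sectorial systems, funnel control by output feedback is possible exactly when the system is minimum phase. Neither a relative degree nor passivity is needed, and the same controller serves ordinary and parabolic differential equations. For minimum phase systems defined on the half-plane alone, no such controller exists.

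Three questions remain open: whether a design of practical complexity exists, whether rough disturbances distributed over the spatial domain can be admitted, and whether (S.2) can be dropped for analytic semigroups.

## Appendix

### Proof of Theorem 3.2

The implication (b)⇒(c) is trivial. Steps 1–3 prove (a)⇒(b), and Step 4 proves (c)⇒(a).

**Step 1: It suffices to show that only finitely many stages occur.** In each phase of a stage the closed loop is a linear Volterra equation of the second kind with integrable kernel. It has a unique solution, which exists until (C.4) is triggered. Every stage has positive length, because $e$ is continuous and $\|v\|_\infty<1/h$.

By (C.4), $\|e\|\le\sum_n2^{-n}\lambda=\lambda$ throughout, and $\|u\|\le1/h_n$ in stage $n$. If some stage never ends, then i)–iii) follow, using (D.1) and the stability of the filters.

Assume, to the contrary, that all $t_n$ are finite. Put $t_\infty:=\lim t_n\le\infty$. The output is bounded on $[0,t_\infty)$.

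**Step 2: Reduction to a stable system without initial response.** By (a) and (S.2), $N\in\mathcal G_{\nu_0}$ for some $\nu_0$. We take $\nu_0$ so large that $L$ and $Y_0$ are also holomorphic and $O(1/\langle s\rangle)$ on $S_{\nu_0}$. Form $Q_\alpha$ with $\nu_0$. By (2.2) we may fix $\alpha$ such that $\|(1-Q_\alpha)L\|\le\frac12$ on $\overline{S_{2\nu_0}}$. Put
$$V:=\big(I-(1-Q_\alpha)L\big)^{-1},\qquad K:=Q_\alpha N^{-1}L,\qquad G:=VN.$$
Then $V-I\in\mathcal A$, and $K\in\mathcal A$ by Lemma 2.2(i). Equation (3.1) becomes
$$y=y_1+G(u+d+Ky),$$
where $y_1$ is the kernel of $VY_0$. Fix $\nu\ge2\nu_0$ with $G\in\mathcal G_\nu$. From now on $\theta$ and $\gamma$ refer to this $\nu$.

Differentiating the contour formula gives $\|y_1^{(k)}(t)\|\le C^{k+1}k!\,e^{-ct}$ for $t\ge t_2/2$ and all $k\ge 0$. Since $\gamma<1$, there is a smooth $\chi$ with $\chi=0$ on $(-\infty,t_2/2]$, $\chi=1$ on $[t_2,\infty)$ and $|\chi^{(k)}|\le C^{k+1}k!^{1/\gamma}$ [10, Thm. 1.3.5]. Thus $\|(\chi y_1)^{(k)}\|_{\mathcal L^1}\le C^{k+1}k!^{1/\gamma}$. Optimizing over $k$ shows that the Fourier transform of $\chi y_1$ is $O(e^{-c|\omega|^\gamma})$.

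Its product with $G(i\omega)^{-1}$ is integrable, by Lemma 2.2(i) and $\theta<\gamma$. Hence $\chi y_1=Gd_0$ for a bounded $d_0:\mathbb R\to\mathbb R^m$. On $(-\infty,t_\infty)$ define
$$\tilde d:=d+Ky+d_0,\qquad w:=u+\tilde d,\qquad z:=Gw.$$
Since $u$ is bounded on $[0,t_2)$ and $y$ is bounded, we obtain
$$z=y\ \text{ on }[t_2,t_\infty),\qquad\|\tilde d\|\le C\ \text{ and }\ \|z\|\le C\ \text{ on }(-\infty,t_\infty).\tag{A.1}$$

**Step 3: A late stage with $\nu_n=\nu$ does not end.** Constants may now depend on the system and on the solution, but not on $n$. All inequalities are meant for sufficiently large $n$ with $\nu_n=\nu$.

Put $\beta:=1/h_{n-1}=\log\log(1/\tau)$. Since $\iota(x)\le x/2$, we have $\beta\ge2^n$. Therefore (D.2) gives
$$\beta\le E(\tau),\qquad\sqrt a\,E(\tau)+bE(a)+hE(b)\le\tau,\qquad2^n\beta\sqrt\tau\to0.\tag{A.2}$$

Shift time so that stage $n$ is $[0,t_e)$. On $(-\infty,t_e)$ we write $w=w_0+v+u_c$, where $w_0:=\tilde d+1_{(-\infty,0)}u$. Then
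$$\|w_0\|_\infty\le C\beta,\qquad\|w_0(t)\|\le C\ \text{ for }t\ge0,\qquad\|v\|_{\mathcal L^1}=m\sqrt\tau.\tag{A.3}$$
Note also that $\|W\|_1\le2$.

*Step 3a: Probing is completed.* By Lemma 2.2(ii), $Gw_0$ is bounded and $\frac12$-Hölder with constant $C\beta$, and $\|Gv\|_\infty\le C\sqrt\tau$. As $y_*$ is Lipschitz,
$$\|e(t)-e(0)\|\le C\beta\sqrt\tau\qquad\text{for }0\le t\le\min\{\Theta,t_e\}.\tag{A.4}$$
By (A.2) this is less than $2^{-n}\lambda$. Hence $t_e\ge\Theta$.

*Step 3b: The selected model is multiplicatively accurate.* The signals $y^+$ and $z$ are bounded and differ only at negative times. So (D.4), Lemma 2.2(iv) and (A.2) give, for every $M\in\mathcal M_n$,
$$\|R_1^My^+-WM^{-1}z\|\le Ch+aE(\tau)\le\tau\qquad\text{on }[\tau,t_e].\tag{A.5}$$
Likewise, by (A.3),
$$\|Ww-Wv\|=\|Ww_0\|\le C+aE(\tau)\beta\le C\qquad\text{on }[\tau,\Theta].\tag{A.6}$$

Let $M'$ be the model which (D.3) assigns to $G$. Since $WG^{-1}z=Ww$, we have $\|WM'^{-1}z-Ww\|\le C$ by (A.1). With (A.5) and (A.6) this gives $J(M')\le C$. Hence $J(M)\le C$ for the selected model $M$.

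Put $H:=W(M^{-1}G-I)$, so that $Hw=WM^{-1}z-Ww$. Using (A.5) and (A.6) once more, we find
$$\|Hw_0+Hv\|\le C\qquad\text{on }[\tau,\Theta].\tag{A.7}$$

Let $\kappa:=\max_{[0,\tau]}\|\check H\|$, which is finite by Lemma 2.2(iii). We evaluate (A.7) at $\sigma_l+t$, where $t\in[0,\tau]$.

- By Lemma 2.2(iii), the $l$-th pulse contributes $\sqrt\tau\,\check H(t)\mathbf e_l$, up to an error of at most $hE(b)$.
- Later pulses contribute nothing. Earlier pulses lie at least $\tau$ in the past and contribute at most $aE(\tau)$, by Lemma 2.2(iv).
- Splitting the convolution at lag $\tau$ and using (A.3), we get $\|(Hw_0)(\sigma_l+t)\|\le C\tau\kappa+aE(\tau)\beta$.

Maximizing over $l$ and $t$ gives $\sqrt\tau\,\kappa\le C(1+\tau\kappa)$, and hence $\kappa\le C/\sqrt\tau$. Together with Lemma 2.2(iv), this proves
$$\|H\|_1\le\tau\kappa+aE(\tau)\le C\sqrt\tau.\tag{A.8}$$

*Step 3c: The input threshold is not reached.* We define $u_c$ by (C.3) on the closed interval $[\Theta,t_e]$, where it is continuous. Let $U$ be the maximum of its norm there. Put
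$$\zeta:=WM^{-1}z=(W+H)w.$$
By (D.4), (A.5) and $\|\tilde e\|\le2\lambda$, the law (C.3) takes the form
$$(1-Q_b)u_c+1_{[\Theta,\infty)}\zeta+Q_{a+b}M^{-1}\tilde e=\eta,\qquad\|\eta\|_\infty\le C\tau+hU.\tag{A.9}$$
This holds on $(-\infty,t_e]$, since all terms vanish before $\Theta$.

We have $Ww=Q_bw-Q_{a+b}G^{-1}z$. Inserting this into (A.9), the terms $Q_bu_c$ cancel, and on $[\Theta,t_e]$ we obtain
$$u_c=-(Q_b+H)(w_0+v)+Q_{a+b}G^{-1}z-Q_{a+b}M^{-1}\tilde e-Hu_c+\eta.$$
Here $\|(Q_b+H)w_0\|\le C\beta$. All pulses end by time $\Theta-\tau$, so $\|(Q_b+H)v\|\le E(\tau)$ by Lemma 2.2(iv). The next two terms are bounded by $E(a)$, by Lemma 2.2(iii) and (A.1). Thus (A.8) gives $U\le E(a)+(C\sqrt\tau+h)U$, and consequently
$$U\le E(a)<1/h,\qquad\|\eta\|_\infty\le C\tau.\tag{A.10}$$

*Step 3d: The error threshold is not reached.* Write $1_-:=1_{(-\infty,\Theta)}$ and $p:=z-\tilde e$. We apply $M$ to (A.9) and use $M\zeta=Wz=Q_bz-Q_{a+b}z$. This gives
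$$Q_bz-Q_{a+b}p=-(1-Q_b)Mu_c+M\eta+M(1_-\zeta).$$
As $\tilde e=z-p$, it follows that
$$\tilde e=-(1-Q_{a+b})p+(1-Q_b)z-(1-Q_b)Mu_c+M\eta+M(1_-\zeta).\tag{A.11}$$
We show that each term is bounded by $C\beta\sqrt\tau$.

For the first term, observe that
$$p(t)=\big(Gw_0+Gv\big)(\min\{t,\Theta\})+y_*(\max\{t,\Theta\})-y_*(\Theta).$$
The part coming from $Gv$ is bounded by $C\sqrt\tau$. The rest is bounded and $\frac12$-Hölder with constant $C\beta$. By (2.3) and the Cauchy–Schwarz inequality, $\int\sqrt t\,\check Q_{a+b}(t)\,dt\le\sqrt{2a}$. Hence
$$\|(1-Q_{a+b})p\|\le C\sqrt\tau+C\beta\sqrt a.$$

For the next three terms, use $z=G(w_0+u_c)+Gv$, Lemma 2.2(ii) and (A.10). Together they are bounded by $bE(a)+C\sqrt\tau$.

For the last term, causality of $W$ gives
$$1_-\zeta=1_-(W+H)v+1_-Hw_0+W(1_-w_0)-1_{[\Theta,\infty)}W(1_-w_0).$$
We apply $M$ to the four summands, using Lemma 2.2(ii).

- The first has $\mathcal L^1$ norm at most $C\sqrt\tau$, and $\|\check M\|_\infty\le C$.
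- The second is bounded by $C\beta\sqrt\tau$, by (A.8), and $\|M\|_1\le C$.
- The third contributes at most $\|MW\|_1\,C\beta\le Ca\beta$.
- The fourth has $\mathcal L^1$ norm at most $C\beta\int t\,|\check W(t)|\,dt\le Ca\beta$, by (2.3) and $W=Q_b-Q_{a+b}$.

Altogether $\|\tilde e\|\le C\beta\sqrt\tau$ on $[\Theta,t_e]$. With (A.4) and (A.2) we get $\|e(t_e)-e(0)\|<2^{-n}\lambda$. In view of (A.10), neither condition in (C.4) holds at $t_e$. This contradiction proves (b).

**Step 4: Necessity.** Suppose that $\zeta^*N(s_0)=0$ for some $s_0\in\overline{\mathbb C}_+$ and some $\zeta\in\mathbb C^m\setminus\{0\}$. By (S.1), $\mu^*:=\zeta^*(I-L(s_0))\ne0$.

Let $y_0=0$, $d=0$, and let $u$ and $y$ be bounded. Their Laplace transforms satisfy $(I-L)\hat y=N\hat u$ and are $O(1/\operatorname{Re}s)$. For $s=s_0+x$ with $x\downarrow0$ we have $\zeta^*N(s)=O(x)$ and $\zeta^*(I-L(s))=\mu^*+O(x)$. Hence
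$$(\operatorname{Re}s)\,\mu^*\hat y(s)\to0.$$

Choose $l$ with $\mu^*\mathbf e_l\ne0$, and put
$$y_{\rm ref}(t):=\begin{cases}te^{-t}\,\mathbf e_l,&\operatorname{Re}s_0>0,\\(1-e^{-t})\cos(\omega t)\,\mathbf e_l,&s_0=i\omega.\end{cases}$$
Then $y_{\rm ref}(0)=0$, and $(\operatorname{Re}s)\,|\mu^*\hat y_{\rm ref}(s)|$ tends to a limit $c_0>0$. It follows that $\|y-y_{\rm ref}\|_\infty\ge c_0/\|\mu\|$ for every bounded input. So (c) fails for $\varphi\equiv2\|\mu\|/c_0$. ∎

### Proof of Theorem 3.3

Let $u$ be the controller's response to $y\equiv0$, extended by zero to negative times. Put $t^*:=\min\{t^+(0),1\}$ and
$$U(t):=1+\operatorname*{ess\,sup}_{(-\infty,\,t^*-t]}|u|,\qquad t>0.$$
The function $U$ is finite and nonincreasing. We construct a system whose output under this input vanishes on $[0,t^*)$.

**Step 1: The system.** Choose positive integers $x_1<x_2<\cdots$ with $\exp(2^{-j}x_j/26)\ge U(2^{-j}/52)$. Set
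$$c_k:=\sqrt k+\sum_{j:\,x_j\le k}2^{-j}x_j,\qquad k\ge1.$$
Then $c_k\le2k$ and $\sum_kc_k/k^2<\infty$. Define
$$\Lambda(s):=\sum_{k\ge1}c_k\left(\frac1{s+\frac1k-i(k+\frac12)}+\frac1{s+\frac1k+i(k+\frac12)}\right),\qquad G(s):=\frac{e^{-\Lambda(s)}}{(s+1)^5}.$$
The series converges locally uniformly away from its poles, and $\operatorname{Re}\Lambda\ge0$ on $\overline{\mathbb C}_+$. This gives ii). By the Paley–Wiener theorem, $G$ has a real kernel $g$ supported in $\mathbb R_{\ge0}$.

Splitting the differentiated series at $k=2|\omega|$ shows that $|\Lambda'(i\omega)|\le C\langle\omega\rangle^4$. So $G(i\,\cdot)$ and its derivative lie in $\mathcal L^2$, and therefore $g\in\mathcal L^1$.

By dominated convergence, $\Lambda(x)/x\to0$ as $x\to+\infty$. Thus $G(x)$ does not decay exponentially, which proves i).

**Step 2: The kernel is very flat at $0$.** Let $s=x_j+i\omega$. Consider the $x_j$ integers $k$ in $[|\omega|+x_j,\,|\omega|+2x_j)$. Each contributes at least $c_k/(13x_j)$ to $\operatorname{Re}\Lambda(s)$, so
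$$\operatorname{Re}\Lambda(s)\ge\big(\sqrt{|s|}+2^{-j}x_j\big)/13.$$
Laplace inversion along this line shows that $g\in\mathcal C^\infty(\mathbb R)$ and
$$|g^{(n)}(t)|\le C_n\exp\big(x_j(t-2^{-j}/13)\big),\qquad n\ge0,$$
with $C_n$ independent of $j$. For $t\in[2^{-j}/52,\,2^{-j}/26]$ the right-hand side is at most $C_n/U(t)$. Hence each $g^{(n)}U$ is bounded on $(0,1]$.

It follows that all derivatives of $g*u$ are bounded on $[0,t^*)$. So $g*u$ agrees on $[0,t^*)$ with a real $2\pi$-periodic $\mathcal C^7$ function $\sum_{l\in\mathbb Z}z_le^{ilt}$, and $|z_l|\le C\langle l\rangle^{-7}$.

**Step 3: The disturbance.** For $l\in\mathbb Z$ we have
$$\operatorname{Re}\Lambda(il)\le\sum_{k\ge1}\frac{c_k}k\Big((k+\tfrac12-l)^{-2}+(k+\tfrac12+l)^{-2}\Big)\le C.$$
Thus $|G(il)|\ge c\langle l\rangle^{-5}$, and
$$d(t):=-\sum_{l\in\mathbb Z}z_l\,G(il)^{-1}e^{ilt}$$
is real, bounded and periodic. By construction $g*(u+d)=0$ on $[0,t^*)$, so $y\equiv0$ solves the closed loop on this interval.

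A global extension of this solution vanishes on $[0,t^*]$ by continuity. Causality then gives $t^*<t^+(0)$, so $t^*=1$. But then $|y(1)-y_{\rm ref}(1)|=1$, which proves iii). ∎
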